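# Power variations of locally stable semimartingales: a central limit theorem for all powers below the activity index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Todorov and Tauchen proved a functional central limit theorem for the realized $p$-th power variation of a pure-jump semimartingale of index $\beta>\sqrt2$, for $p$ in a proper subinterval of $(0,\beta/2)$. We prove it for $-(\beta\wedge1)/2<p<\beta/2$, under weaker assumptions. The exact threshold for ignoring the drift is $4/3$, not $\sqrt2$, and a drift-adjusted centring works for every $\beta\ge1$. For $\beta/2<p<\beta$ the summands have infinite variance. We show that a Gaussian limit nevertheless holds at the same rate, once the analytic continuation of $\sum_t|\Delta X_t|^p$ is subtracted.

## 1. Known results and what is new

Let $X$ be driven by a Lévy process that is symmetric $\beta$-stable up to a residual of activity $\beta'<\beta/2$. Suppose $X$ is observed on $[0,T]$ with mesh $h\to0$. The law of large numbers for the $p$-th power variation holds for $0<p<\beta$. The best results I know on its fluctuations are the following.

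* Todorov and Tauchen [12, Theorem 3.4] prove a central limit theorem (CLT) at rate $\sqrt h$, locally uniformly in $p$, for
$$\beta>\sqrt2,\qquad \frac{2-\beta}{2(\beta-1)}\vee\frac{\beta-1}{2}\vee\frac{\beta\beta'}{2(\beta-\beta')}<p<\frac\beta2. \tag{1}$$
The jumps of the volatility must have activity at most $\beta$, and its diffusion coefficient must be an Itô semimartingale. For a Brownian driver with jumps their range is $\beta'/(2-\beta')<p<1$; see also [1, 7].
* Todorov [10] uses second-order differences to remove the restrictions caused by the drift and to reach smaller $\beta$. For $\beta>1$ the second and third lower bounds in (1) remain (see [11, Section 4]). Bootstrap and multipower versions of the theory are developed in [6, 9].
* For $\beta/2\le p<\beta$, the leading fluctuation is known in special models. It is Gaussian with a logarithmic rate at $p=\beta/2$ [2], and $(\beta/p)$-stable for larger $p$ ([4], [12, Remark 3.8]). The same three regimes appear in recent work on spot volatility [14].
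* For the bounded smooth test function $\cos(ux)$, a CLT for $\beta>4/3$ is proved in [13].

The following results are new, to my knowledge.

1. All three lower bounds in (1) are removed, as is the Brownian one. For $\beta\ge1$ the CLT holds on $-1/2<p<\beta/2$, and $-1/2$ is optimal. The volatility can be any nonvanishing Itô semimartingale with locally bounded characteristics.
2. The threshold $\sqrt2$ becomes $4/3$, which is optimal. This disproves the assertion in [12, Remark 3.7] that a drift destroys the CLT whenever $\beta\le\sqrt2$. For $1\le\beta\le4/3$ the CLT holds with an explicit drift-adjusted centring.
3. For $\beta/2<p<\beta$ we identify the non-Gaussian term pathwise and prove a Gaussian functional CLT for the remainder.
4. For $\beta<p<2(\beta\wedge1)$ we find the exact rate at which the power variation converges to $\sum|\Delta X_t|^p$. The introduction of [12] lists the rate for $p>\beta$ as unknown.

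The proof does not expand $|x|^p$ near its singularity. We estimate cosines, as in [13], but with bounds valid at all frequencies, and then take a Mellin transform. At high frequencies we freeze the coefficients just before the end of a time interval, an idea of Fournier and Printems [3].

## 2. Results

Fix $T>0$, $\beta\in(0,2]$ and $h=h_n\to0$. On a filtered space satisfying the usual conditions, let $L$ be an $(\mathcal F_t)$-Lévy process with $Ee^{iuL_t}=e^{-t|u|^\beta}$. Put
$$c_p=\pi^{-1}\Gamma(1+p)\sin(\pi p/2),\qquad \mu_p=2c_p\,\Gamma(1-p/\beta)/p .$$
The Lévy measure of $L$ is $\Lambda(dx)=c_\beta|x|^{-1-\beta}dx$, and $E|L_1|^p=\mu_p$ for $-1<\Re p<\beta$. Let
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_{s-}\,dL_s+R_t .$$

Call an Itô semimartingale with differential characteristics $(b',c',F')$ *regular* if $|b'|+c'+\int(x^2\wedge1)F'(dx)$ is locally bounded.

A *scheme* consists of an integer $m\geq1$, a divisor $k$ of $m$, and signs $w_1,\dots,w_m\in\{\pm1\}$. Put $\bar w=\sum_l w_l$, $J_n=\{j\in k\mathbb N_0:(j+m)h\le T\}$ and
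$$V_n(p)=\sum_{j\in J_n}\Big|\sum_{l=1}^m w_l\big(X_{(j+l)h}-X_{(j+l-1)h}\big)\Big|^p .$$
The two statistics of [12] have $m=k\in\{1,2\}$ and all $w_l=1$. Those of [10] have $k=1$, $m\in\{2,4\}$ and alternating signs.

We assume the following throughout. No independence is required.

* **(S)** $\sigma$ is regular, and $\sigma,\sigma_-$ never vanish.
* **(R)** $R$ is the sum of its jumps. Its jump compensator is $F_t(dy)\,dt$, with $\int(|y|^{\beta/2}\wedge1)F_t(dy)$ locally bounded.
* **(B)** If $\beta=2$, then $b$ is progressive and locally bounded. If $1\le\beta<2$, then $b$ is regular. If $\beta<1$, then either $b=0$, or all of the following hold: $\beta>2/3$, $\bar w=0$, and $b$ is regular with $\int(|x|\wedge1)F'(dx)$ locally bounded.

This covers the CLTs of [12]. There the driver $\tilde L$ has Lévy density $\nu=\nu_1+\nu_2$, with $\nu_1$ stable and $\nu_2$ of activity $\beta'<\beta/2$. Use the standard thinning construction on an extension of the space: discard each jump with probability $\nu_2^+/\nu$, and add independent jumps with intensity $\nu_2^-$. This gives $\tilde L_t=cL_t+c't+L^+_t-L^-_t$, and $R=\int\sigma_-\,d(L^+-L^-)$ satisfies (R). In the symmetric driftless case $c'=0$.

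Let $\lambda_n=h^{1-1/\beta}$ if $1\le\beta<2$, and $\lambda_n=0$ otherwise. Define
$$\vartheta^n_t=(|\sigma_t|,\lambda_nb_t),\qquad \vartheta_t=(|\sigma_t|,1_{\{\beta=1\}}b_t),\qquad H_p(x_1,x_2)=E|x_1L_m+\bar wx_2|^p,$$
$$S_n(p)=h^{-1/2}\Big(h^{1-p/\beta}V_n(p)-\frac1k\int_0^TH_p(\vartheta^n_t)\,dt\Big).$$
We work on two strips in the complex plane:
$$\mathcal D_1=\{-(\beta\wedge1)/2<\Re p<\beta/2\},\qquad \mathcal D_2=\{\beta/2<\Re p<\beta\}.$$

**Theorem 1.**

(a) *If $\beta<2$, the function $\zeta(p)=\sum_{t\le T}|\Delta X_t|^p$, defined for $\Re p>\beta$, extends a.s. to a meromorphic function on $\Re p>\beta/2$ whose only pole is $\beta$. If $\beta=2$, the series itself converges for $\Re p>1$.*

(b) *Define*
$$G_n(p)=S_n(p)\ \text{ on }\mathcal D_1,\qquad G_n(p)=S_n(p)-\frac mk\,h^{1/2-p/\beta}\zeta(p)\ \text{ on }\mathcal D_2 .$$
*Then $G_n$ converges stably in law in the space of holomorphic functions on $\mathcal D_1\cup\mathcal D_2$ with the locally uniform topology. The convergence is joint over any finite set of schemes. Conditionally on $\mathcal F$, the limit $G$ is centred Gaussian, with $G(\bar p)=\overline{G(p)}$ and covariance (2) below.*

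(c) *If $\beta<2$, then $S_n(\beta/2)/\sqrt{\log(1/h)}$ converges stably to a conditionally centred Gaussian variable with variance $(m/k)^2(2c_\beta/\beta)\int_0^T|\sigma_t|^\beta dt$.*

To describe the covariance, let $\zeta^L$ be the function in (a) for the process $L$ on $[0,m]$. Set
$$\Phi_p(x;L)=\Big|x_1\sum_lw_l(L_l-L_{l-1})+\bar wx_2\Big|^p-H_p(x)-1_{\mathcal D_2}(p)\,x_1^p\,\zeta^L(p).$$
Write $\tau_jL=L_{j+\cdot}-L_j$, and let primes refer to a second scheme, possibly the same one. Then
$$E[G(p)G'(q)\mid\mathcal F]=\int_0^T\mathcal C(\vartheta_t)\,dt, \tag{2}$$
$$\mathcal C(x)=\lim_{N\to\infty}\frac1N\,E\Big[\sum_{j\in k\mathbb N_0,\,j<N}\Phi_p(x;\tau_jL)\sum_{j\in k'\mathbb N_0,\,j<N}\Phi'_q(x;\tau_jL)\Big].$$

For $m=k=1$, $\beta\neq1$ and $p,q\in\mathcal D_1$, this equals $(\mu_{p+q}-\mu_p\mu_q)\int_0^T|\sigma_t|^{p+q}dt$.

The term $\zeta(p)$ is not observable, but it cancels in the difference of the two statistics of [12]. That difference therefore obeys a Gaussian CLT at rate $\sqrt h$ on $\mathcal D_2$ as well.

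Let $S_n^0$ be $S_n$ with the classical centring $k^{-1}m^{p/\beta}\mu_p\int_0^T|\sigma_t|^pdt$.

**Theorem 2 (classical centring and sharpness).**

(a) *If $\beta>4/3$, or $\bar w=0$, or $b=0$, then Theorem 1 holds with $S_n^0$ in place of $S_n$.*

(b) *If $1<\beta<2$, then a.s., locally uniformly on $-1<\Re p<\beta$,*
$$h^{2/\beta-3/2}\big(S_n^0(p)-S_n(p)\big)\to\frac{\bar w^2m^{(p-2)/\beta}}{k\beta}\,c_p\,\Gamma\Big(\frac{2-p}\beta\Big)\int_0^Tb_t^2|\sigma_t|^{p-2}dt .$$
*Thus, for $\bar w\ne0$ and real $p\in\mathcal D_1\setminus\{0\}$, a nonzero drift biases $S_n^0(p)$ if $\beta=4/3$ and makes it diverge if $\beta<4/3$.*

(c) *For $\beta\ge1$, the endpoint $-1/2$ cannot be included. For $\beta<2$, the exponent $\beta/2$ in (R) cannot be increased.*

**Theorem 3 (powers above the index).** *Let $m=k=1$ and $\beta<p<2(\beta\wedge1)$. Assume $b=0$ if $\beta\le1$. Then $\mu_p<0$, and*
$$h^{1-p/\beta}\Big(V_n(p)-\sum_{t\le T}|\Delta X_t|^p\Big)\to\mu_p\int_0^T|\sigma_t|^pdt\quad\text{in probability.}$$

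Finally, let $\bar V^{(1)}_n,\bar V^{(2)}_n$ be the averages $V_n/|J_n|$ for the two schemes of [12]. Up to an edge correction, the activity estimator of [12] is
$$\hat\beta_n(p)=\frac{p\log2}{\log\big(\bar V_n^{(2)}(p)/\bar V_n^{(1)}(p)\big)}.$$

**Corollary 4.** *Suppose $\beta>4/3$ or $b=0$. Then, stably and locally uniformly in real $p\in\mathcal D_1$,*
$$h^{-1/2}\big(\hat\beta_n(p)-\beta\big)\to\frac{\beta^2\big(G^{(1)}(p)-2^{1-p/\beta}G^{(2)}(p)\big)}{p\,(\log 2)\,\mu_p\int_0^T|\sigma_t|^pdt},$$
*where both sides are extended by continuity to $p=0$.*

In particular, the logarithmic estimator $\hat\beta_n(0)$ attains the rate $\sqrt h$ without a pilot estimate of $\beta$ or knowledge of $\beta'$.

For $\beta<1$, I do not claim that the endpoint $-\beta/2$ or the threshold $2/3$ is optimal.

## 3. Preliminaries

Constants $c,C>0$ do not depend on $n$, on $j$, or on the frequencies $u,v$, except that in the proof of Lemma 6 they may depend on $u$.

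### Localization

We may replace $L$ by $\int\operatorname{sgn}(\sigma_-)\,dL$, which has the same characteristics. So we may take $\sigma>0$; locally, $|\sigma|$ is a smooth function of $\sigma$.

Let $\mathcal I$ be the class of bounded processes $U=U_0+A+M$, where $M$ is a square-integrable martingale and $A,\langle M\rangle$ are Lipschitz in time with a deterministic constant. By Itô's formula, $\mathcal I$ is stable under $C^2$ maps.

We apply standard localization [8, §4.4.1]: stop the coefficients, delete the large jumps of $\sigma,b,R$, and compose $\sigma$ with a smooth cutoff. We may then assume
$$c\le\sigma\le C,\qquad\sigma\in\mathcal I,\qquad|b|\le C,\qquad\int(|y|^{\beta/2}+y^2)F_t(dy)\le C .$$
We may also assume that $b\in\mathcal I$ if $1\le\beta<2$, and that $E|b_t-b_{t'}|\le C|t-t'|$ if $\beta<1$.

### Sums over windows

Write $E^j=E[\,\cdot\mid\mathcal F_{jh}]$. For $\mathcal F_{(j+m)h}$-measurable variables $\xi^j$, put $\Sigma_n\xi=\sqrt h\sum_{j\in J_n}\xi^j$. The variables $\xi^j-E^j\xi^j$ are orthogonal at lags of $m$ or more. Hence
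$$\|\Sigma_n\xi\|_1\le C\Big(h\sum_j\|\xi^j\|_2^2\Big)^{1/2}+\sqrt h\sum_j\|E^j\xi^j\|_1\le C\max_j\|\xi^j\|_*, \tag{3}$$
where $\|\xi^j\|_*=\|\xi^j\|_2+h^{-1/2}\|E^j\xi^j\|_1$.

### One window

Fix $j$ and suppress it from the notation. For $s\in[0,m]$, write $t=(j+s)h$, and let $w(s)=w_l$ on $(l-1,l]$. Put
$$a_s=\sigma_t^\beta,\qquad \theta_s=\begin{cases}\lambda_nb_t,&\beta\ge1,\\ h^{1-1/\beta}(b_t-b_{jh}),&\beta<1,\end{cases}$$
$$Y_s=h^{-1/\beta}\int_0^sw(r)\,dX_{(j+r)h}-1_{\{\beta<1\}}h^{1-1/\beta}b_{jh}\int_0^sw(r)\,dr .$$
By (B), the last term vanishes at $s=m$. So $h^{1/2-p/\beta}V_n(p)=\Sigma_n|Y_m|^p$.

For $r\le s$ we have $\|a_s-a_r\|_2\le C\sqrt{h(s-r)}$. If $\beta\ge1$, then $\theta$ is bounded and satisfies the same estimate. If $\beta<1$, then $\theta_0=0$, and either $\theta\equiv0$, or $\beta>2/3$ and
$$\|\theta_s-\theta_r\|_1\le Ch^{2-1/\beta}(s-r)=o(\sqrt h)(s-r),\qquad\|\theta_s\|_2\le Ch^{3/2-1/\beta}=o(1). \tag{4}$$

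Let $u>0$ and $e_s=e^{iuY_s}$. Itô's formula gives
$$de_s=e_{s-}(dN_s-\psi_s\,ds),\qquad \psi_s=a_su^\beta-iuw(s)\theta_s+\rho_s . \tag{5}$$
Here $N$ is the compensated sum of the terms $e^{iu\Delta Y}-1$, plus $iu$ times the continuous martingale part of $Y$. To write $\rho$, let $\nu_t(dx,dy)\,dt$ be the jump compensator of $(L,R)$ and let $\tilde u=uh^{-1/\beta}w(s)$. Then
$$\rho_s=h\int e^{i\tilde u\sigma_{t-}x}(1-e^{i\tilde uy})\,\nu_t(dx,dy)-1_{\{\beta=2\}}\,iuw(s)\sqrt h\,b_t .$$
We have
$$|\rho_s|\le C\sqrt h\,u^{\beta/2},\qquad d\langle N,\overline N\rangle_s=2\Re\psi_s\,ds,\qquad 0\le\Re\psi_s\le Cu^\beta . \tag{6}$$
The first bound uses $|1-e^{iy}|\le2|y|^{\beta/2}$. The last uses $1-\cos(x+y)\le2(1-\cos x)+4|y|^\beta$.

Freeze the coefficients at time $r$ by setting
$$\psi^r_s=a_ru^\beta-iuw(s)\theta_r,\qquad Q^r(s,s')=\exp\Big(-\int_s^{s'}\psi^r_z\,dz\Big).$$
Then $|Q^r(s,s')|\le e^{-c(s'-s)u^\beta}$. Applying (5) to $s\mapsto Q^r(s,s')e_s$ on $[r,s']$ gives
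$$E[e_{s'}\mid\mathcal F_{(j+r)h}]=e_rQ^r(r,s')-E\Big[\int_r^{s'}Q^r(s,s')\,e_s\,(\psi_s-\psi^r_s)\,ds\,\Big|\,\mathcal F_{(j+r)h}\Big]. \tag{7}$$

The quantities we need to control are
$$\varphi(u)=\Re Q^0(0,m)=e^{-ma_0u^\beta}\cos(u\bar w\theta_0),\qquad D(u)=\varphi(u)-\cos uY_m,$$
$$P(u)=\sum_{s\le m}(1-\cos u\Delta Y_s)-1_{\{\beta<2\}}u^\beta\int_0^ma_s\,ds=-\Re N_m+\int_0^m\Re\rho_s\,ds. \tag{8}$$

The process $L^{n,j}_s=h^{-1/\beta}(L_{(j+s)h}-L_{jh})$ is a copy of $L$ independent of $\mathcal F_{jh}$. A superscript $\circ$ denotes the objects above for the frozen process
$$Y^\circ_s=\int_0^sw(r)\big(\sigma_{jh}\,dL^{n,j}_r+\theta_0\,dr\big).$$
For this process $\psi^\circ=\psi^0$, $\rho^\circ=0$ and $E^jD^\circ=E^jP^\circ=0$.

## 4. Estimates for cosines

**Lemma 5.** *Let $0<\alpha<\beta/2$. For all $u>0$,*
$$\text{(i) }\|P(u)\|_*\le Cu^{\beta/2},\qquad\text{(ii) }\|D(u)-P(u)\|_*\le Cu^\beta,\qquad\text{(iii) }\|E^jD(u)\|_1\le C\sqrt h\,u^{-\alpha}.$$
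*The same bounds hold for $D^\circ$ and $P^\circ$.*

*Proof.* The frozen process is a special case. Bound (i) follows from (6) and (8). It suffices to prove (ii) for $u\le1$ and (iii) for $u\ge1$. The remaining ranges then follow from (i), $|D|\le2$ and the triangle inequality.

*Proof of (ii) for $u\le1$.* Write $\psi=\psi'+\psi''$ with $\psi''_s=-1_{\{\beta<1\}}iuw(s)\theta_s$. We have $u\le u^{\beta/2}$, and $u\le u^\beta$ when $\beta<1$. Therefore
$$|\psi'_s|+|\psi^0_s|\le Cu^{\beta/2},\qquad\|\psi'_s-\psi^0_s\|_2\le C\sqrt h\,u^{\beta/2},\qquad\|\psi''_s\|_2+h^{-1/2}\|\psi''_s\|_1\le Cu^\beta .$$
With (5) and (6), this gives
$$\|e_s-1\|_2+\|Q^0(s,m)e_s-1\|_2\le Cu^{\beta/2}.$$

By (5) and (8),
$$D-P=\varphi-1+u^\beta\int_0^ma_s\,ds-\Re\int_0^m(e_{s-}-1)(dN_s-\psi_s\,ds). \tag{9}$$
Both $\varphi-1$ and $u^\beta\int a$ are bounded by $Cu^\beta$. The integrals against $dN$ and $\psi'\,ds$ have $L^2$ norm at most $Cu^{\beta/2}\cdot u^{\beta/2}$. For the integral against $\psi''\,ds$, use $|e_s-1|\le2$. Hence $\|D-P\|_2\le Cu^\beta$.

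By (7) and (8),
$$E^j(D-P)=\Re E^j\int_0^m\big(Q^0(s,m)e_s-1\big)(\psi_s-\psi^0_s)\,ds+u^\beta E^j\int_0^m(a_s-a_0)\,ds .$$
Apply Cauchy–Schwarz to the part containing $\psi'-\psi^0$, and the $L^1$ bound to the part containing $\psi''$. This gives $\|E^j(D-P)\|_1\le C\sqrt h\,u^\beta$.

*Proof of (iii) for $u\ge1$.* Increasing $\alpha$ strengthens the claim, so we may assume $\alpha\ge1-\beta$ when $\beta>2/3$. Put $r=m-u^{-2\alpha}$. By (7),
$$\begin{aligned}E^je_m-Q^0(0,m)={}&Q^0(r,m)\big(E^je_r-Q^0(0,r)\big)+E^j\big[e_r\big(Q^r(r,m)-Q^0(r,m)\big)\big]\\&-E^j\int_r^mQ^r(s,m)\,e_s\,(\psi_s-\psi^r_s)\,ds .\end{aligned}$$

Both $\psi_s-\psi^0_s$ and $\psi^r_s-\psi^0_s$ have $L^1$ norm at most $C\sqrt h\,u^2$. For the first term use (7) again. For the second use $|e^{-z}-e^{-z'}|\le|z-z'|e^{-\min(\Re z,\Re z')}$. Both terms then have $L^1$ norm at most
$$C\sqrt h\,u^2\exp(-cu^{\beta-2\alpha})\le C\sqrt h\,u^{-\alpha}.$$

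For $s\in[r,m]$, the increment bounds on $a,\theta$ and (6) give
$$\|\psi_s-\psi^r_s\|_1\le C\sqrt h\,\big(u^{\beta-\alpha}+u^{\beta/2}+1_{\{\beta\ge1\}}u^{1-\alpha}+1_{\{2/3<\beta<1\}}u^{1-2\alpha}\big)\le C\sqrt h\,u^{\beta-\alpha}.$$
Since $\int_r^me^{-c(m-s)u^\beta}ds\le Cu^{-\beta}$, the third term also has norm at most $C\sqrt h\,u^{-\alpha}$. ∎

**Lemma 6.** *For fixed $u$, both $\Sigma_n(D-D^\circ)(u)$ and $\Sigma_n(P-P^\circ)(u)$ tend to $0$ in $L^1$.*

*Proof.* We bound the two terms in the middle of (3).

*The variance term.* By the Itô isometry,
$$\|N_m-N^\circ_m\|_2^2\le C\sup_{s\le m}E|\sigma_{(j+s)h}-\sigma_{jh}|^\beta+C\sqrt h\to0 .$$
Also $\sup_s\|\psi_s-\psi^0_s\|_2\to0$. Both limits are uniform in $j$. Apply Gronwall's lemma to
$$d(e-e^\circ)=(e_--e^\circ_-)(dN^\circ-\psi^0ds)+e_-\big(d(N-N^\circ)-(\psi-\psi^0)\,ds\big).$$
This gives $\sup_{j,s}\|e_s-e^\circ_s\|_2\to0$. With (8), it follows that $D-D^\circ$ and $P-P^\circ$ tend to $0$ in $L^2$, uniformly in $j$.

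*The bias term.* Call an array $\xi^j_s$ *negligible* if $\sqrt h\sum_j\int_0^m\|E^j\xi^j_s\|_1\,ds\to0$. By (7) and (8), we must show that the arrays
$$\Re\rho_s\qquad\text{and}\qquad\Re\big[Q^0(s,m)\,e_s\,(\psi_s-\psi^0_s)\big]$$
are negligible.

Let $\rho'$ be the jump integral in the definition of $\rho$, so that $\Re\rho=\Re\rho'$. Then
$$\sqrt h\sum_j\int_0^mE|\rho'_s|\,ds\le m\,E\int_0^T\!\!\int\sqrt h\,\big(|uh^{-1/\beta}y|\wedge2\big)F_t(dy)\,dt\to0,$$
because the integrand tends to $0$ and is at most $2|uy|^{\beta/2}$. By (4), $|\psi''_s|$ is negligible too.

The remainder $\psi-\psi^0-\rho'-\psi''$ has $L^2$ norm $O(\sqrt h)$. In its contribution we may therefore replace $e_s$ by $e_s^\circ$, and
$$e^\circ_s=Q^0(0,s)\Big(1+\int_0^sQ^0(0,r)^{-1}e^\circ_{r-}\,dN^\circ_r\Big). \tag{10}$$

*Case $\beta<2$.* The remainder is a linear combination, with bounded deterministic coefficients, of increments of $\sigma^\beta$ and, if $\beta\ge1$, of $b$. So it suffices to show that $e^\circ_s(U_{(j+s)h}-U_{jh})$ is negligible for each $U\in\mathcal I$. Write $U=U_0+A+M^c+M^d$.

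The part $A$ contributes $O(\sqrt h)$. The continuous martingale $M^c$ contributes $0$ by (10), since $N^\circ$ is purely discontinuous.

For $\varepsilon>0$, write $M^d=M'+M''$, where $M'$ has integrable variation and $M''$ is a martingale with $\|M''_T\|_2\le\varepsilon$. The contribution of $M'$ is at most $C\sqrt h$ times its expected variation. That of $M''$ is at most $C\varepsilon$, by Cauchy–Schwarz. Let $n\to\infty$ and then $\varepsilon\to0$.

*Case $\beta=2$.* Now $Q^0$ is real. The arrays to consider are
$$\cos(uY^\circ_s)\,(a_s-a_0)\qquad\text{and}\qquad\sqrt h\,b_{(j+s)h}\sin(uY^\circ_s).$$
Write the martingale part of $\sigma^2$ as $\int\eta\,dL+M^\perp$, with $\eta$ bounded and $M^\perp$ orthogonal to $L$. The drift of $\sigma^2$ is negligible, and $M^\perp$ contributes $0$ by (10).

Approximate $\eta$ and $b$ within $\varepsilon$ in $L^2(\Omega\times[0,T])$ by backward moving averages. These are bounded, adapted and Lipschitz, and the total error is at most $C\varepsilon$. Freezing the approximations at time $jh$ produces a further negligible error. The resulting variables are odd functionals of $L^{n,j}$, so their conditional means vanish. ∎

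## 5. A stable limit theorem for the frozen sums

**Lemma 7.** *Let $\vartheta$ be adapted and càdlàg, with values in a compact set $K\subset\mathbb R^2$. Consider finitely many real functionals $\Phi(x;L)$, each with its own $(m,k)$. Assume each is jointly measurable, centred, depends only on $(L_s)_{s\le m}$, and is continuous as a map from $K$ to $L^2$. If $\beta=2$, assume each is even in $L$. Then the sums $\Sigma_n\Phi(\vartheta_{jh};L^{n,j})$ converge jointly and stably to a conditionally centred Gaussian vector with covariances as in (2).*

*Proof.* We make two approximations. First, replace $\vartheta$ by an adapted step process with deterministic breakpoints $t_l$ and finitely many values. Second, for each such value $x$, approximate $\Phi(x;\cdot)$ in $L^2$ by a bounded centred functional, chosen even if $\beta=2$. By (3) and uniform $L^2$-continuity, these changes can be made to affect the sums arbitrarily little as $n\to\infty$. The same is true of the limiting covariances.

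It remains to treat the finite vector $W_n$ with components
$$\sqrt h\sum_{j\in J_n:\ t_l\le jh<t_{l+1}}\Phi(x;L^{n,j}),$$
with $x$ deterministic and $\Phi$ bounded. By self-similarity and the CLT for finitely dependent sequences [5], $W_n$ converges in law to a Gaussian vector with the required covariance. We must show that the limit is independent of $\mathcal F$. Since $W_n$ is a function of $L$, it suffices to show independence of $L$.

Suppose $\beta<2$. Let $\mathcal G_\delta$ be the $\sigma$-field generated by the jumps of $L$ of size greater than $\delta$. Replace these jumps by an independent copy. The resulting vector $W_n'$ has the law of $W_n$ and is independent of $\mathcal G_\delta$. The number of summands that change is a.s. bounded in $n$, so $W_n-W_n'\to0$ a.s. Thus $W_n$ is asymptotically independent of each $\mathcal G_\delta$. These $\sigma$-fields increase to the one generated by $L$, which proves the claim.

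Suppose $\beta=2$. Apply the same CLT jointly to $W_n$ and finitely many increments of $L$. The cross-covariances vanish by parity, which again gives asymptotic independence. ∎

## 6. Proof of Theorem 1

For a function $f$ on $(0,\infty)$, define its Gaussian average
$$f^\sharp(v)=\pi^{-1/2}\int_0^\infty f(vz)\,e^{-z^2/4}\,dz .$$
This maps $\cos ux$ to $e^{-v^2x^2}$. For $r>-1$ it maps $u^r$ to $\gamma_rv^r$, where $\gamma_r$ is a positive constant.

Let $\kappa_p=p/\Gamma(1-p/2)$. Then
$$|x|^p=\kappa_p\int_0^\infty(1-e^{-v^2x^2})\,v^{-1-p}\,dv\qquad(0<\Re p<2), \tag{11}$$
and, by analytic continuation,
$$|x|^p=\frac1{\Gamma(1-p/2)}+\kappa_p\int_0^\infty\big(1_{\{v\le1\}}-e^{-v^2x^2}\big)\,v^{-1-p}\,dv\qquad(x\ne0,\ \Re p<2). \tag{12}$$

### Step 1. The function $\zeta$

For a deterministic interval $I\subset(0,T]$, put
$$\Theta_I(v)=\sum_{t\in I}\big(1-e^{-v^2(\Delta X_t)^2}\big)-1_{\{\beta<2\}}\gamma_\beta v^\beta\int_I\sigma_t^\beta\,dt,\qquad\Theta=\Theta_{(0,T]}.$$
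By (6) and the two expressions in (8), $\|P(u)\|_1\le C\min(u^{\beta/2},u^\beta)$. This bound does not depend on the position or length of the window. Taking $I$ as the window gives
$$\|\Theta_I(v)\|_1\le C\min\big(|I|^{1/2}v^{\beta/2},\ |I|\,v^\beta\big). \tag{13}$$

Let $\beta<\Re p<2$. By (11),
$$\frac{\zeta(p)}{\kappa_p}=\int_0^1\sum_{t\le T}\big(1-e^{-v^2(\Delta X_t)^2}\big)\frac{dv}{v^{1+p}}+\int_1^\infty\Theta(v)\frac{dv}{v^{1+p}}+\frac{\gamma_\beta}{p-\beta}\int_0^T\sigma_t^\beta\,dt .$$
The first integral is holomorphic for $\Re p<2$, since the sum is at most $v^2[X]_T$. By (13), the second is a.s. holomorphic for $\Re p>\beta/2$. This proves (a) for $\beta<2$. For $\beta=2$, (a) follows from (R).

On $\mathcal D_2$ we have $(p-\beta)^{-1}=-\int_0^1v^{\beta-1-p}dv$. Hence
$$\zeta(p)=\kappa_p\int_0^\infty\Theta(v)\,v^{-1-p}\,dv,\qquad p\in\mathcal D_2. \tag{14}$$
For $\beta=2$ this follows directly from (11).

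### Step 2. Bounds at all frequencies

Put $A_n(v)=\Sigma_nD^\sharp(v)$ and $B_n(v)=\Sigma_nP^\sharp(v)$. Lemma 5 and (3) give
$$\|B_n(v)\|_1\le Cv^{\beta/2},\qquad\|A_n(v)-B_n(v)\|_1\le Cv^\beta\qquad(v>0). \tag{15}$$
We claim that, for every $0<\alpha<(\beta\wedge1)/2$,
$$\|A_n(v)\|_1\le Cv^{-\alpha}\qquad(v\ge1). \tag{16}$$

Let $\xi=e^{-v^2Y_m^2}\in[0,1]$. Since $|\varphi(u)|\le e^{-cu^\beta}$, we have $\varphi^\sharp(v)\le C/v$. Lemma 5(iii) then gives
$$E\xi\le C\omega,\qquad\omega:=v^{-1}+\sqrt h\,v^{-\alpha}.$$
Letting $v\to\infty$ shows that $Y_m\ne0$ a.s., so negative powers are well defined.

Now write $A_n=\Sigma_nE^jD^\sharp-\Sigma_n(\xi-E^j\xi)$. The first term has $L^1$ norm at most $Cv^{-\alpha}$, by Lemma 5(iii). The second has norm at most $C\sqrt\omega$, by (3) and $\xi^2\le\xi$. It also has norm at most $Ch^{-1/2}\omega$, by the triangle inequality.

If $v^{-1}\ge\sqrt h\,v^{-\alpha}$, then $\sqrt\omega\le\sqrt2\,v^{-1/2}$. Otherwise $h^{-1/2}\omega\le2v^{-\alpha}$. This proves (16).

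The bounds (15) and (16) also hold for the frozen sums $A_n^\circ,B_n^\circ$. Lemmas 5 and 6, with dominated convergence in the Gaussian average, give
$$\|A_n(v)-A^\circ_n(v)\|_1+\|B_n(v)-B^\circ_n(v)\|_1\to0\quad\text{for each }v. \tag{17}$$

### Step 3. Mellin representation

Let $-(\beta\wedge1)/2<\Re p<\beta$. All bounds in this step are locally uniform in $p$.

We have $E^j|Y^\circ_m|^p=H_p(\vartheta^n_{jh})$ and $E^je^{-v^2(Y^\circ_m)^2}=\varphi^\sharp(v)$. So (12) and Fubini's theorem give
$$|Y_m|^p-H_p(\vartheta^n_{jh})=\kappa_p\int_0^\infty D^\sharp(v)\,v^{-1-p}\,dv. \tag{18}$$

The density $f$ of $L_1$ satisfies $|f^{(l)}(x)|\le C_l(1+|x|)^{-1-\beta-l}$ for every $l\geq0$. Hence $H_p$ is smooth on $(0,\infty)\times\mathbb R$. It follows that $U=H_p(\vartheta^n)$ belongs to $\mathcal I$, with constants independent of $n$. The variables
$$\frac1{kh}\int_{jh}^{(j+k)h}(U_t-U_{jh})\,dt$$
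therefore have $\|\cdot\|_*$-norm $O(\sqrt h)$. By (3) and (18),
$$S_n(p)=\kappa_p\int_0^\infty A_n(v)\,v^{-1-p}\,dv+O_{L^1}(\sqrt h). \tag{19}$$

Next, $P^\sharp(v)=\Theta_{(jh,(j+m)h]}(vh^{-1/\beta})$. Each grid cell is covered by exactly $m/k$ windows, except for a bounded number of cells at the ends of $[0,T]$. By (13),
$$\Big\|B_n(v)-\frac mk\sqrt h\,\Theta(vh^{-1/\beta})\Big\|_1\le C\sqrt h\,\min(v^{\beta/2},v^\beta). \tag{20}$$

Combining (14), (19) and (20), we obtain for $p\in\mathcal D_1\cup\mathcal D_2$
$$G_n(p)=\kappa_p\int_0^\infty\big(A_n(v)-1_{\mathcal D_2}(p)B_n(v)\big)\,v^{-1-p}\,dv+O_{L^1}(\sqrt h). \tag{21}$$
By (15) and (16), the bracket has $L^1$ norm at most
$$C\min(v^{\beta/2},v^{-\alpha})\ \text{ for }p\in\mathcal D_1,\qquad C\min(v^\beta,v^{\beta/2})\ \text{ for }p\in\mathcal D_2. \tag{22}$$
Choose $\alpha>-\Re p$. Then each bound is integrable against $v^{-1-\Re p}dv$ on its strip.

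### Step 4. Proof of (b)

By (21) and (22), $\sup_nE|G_n(p)|$ is locally bounded on $\mathcal D_1\cup\mathcal D_2$. The functions $G_n$ are holomorphic, so the mean value inequality bounds $E\sup_{p\in K}|G_n(p)|$ uniformly in $n$ for every compact set $K$. Tightness follows from Montel's theorem.

By (17), (22) and dominated convergence, we may replace $A_n,B_n$ in (21) by $A_n^\circ,B_n^\circ$. Applying (14) and (18) to the frozen process gives
$$\kappa_p\int_0^\infty\big(D^\circ-1_{\mathcal D_2}(p)P^\circ\big)^\sharp(v)\,v^{-1-p}\,dv=\Phi_p(\vartheta^n_{jh};L^{n,j}).$$

The bracket on the left satisfies (22) in $L^2$, uniformly over frozen parameters $x$ in a compact subset of $(0,\infty)\times\mathbb R$. (When $\beta\notin[1,2)$ we only need $x_2=0$.) This follows from Lemma 5 and the bound $E|(D^{\circ})^\sharp(v)|^2\le E\varphi^\sharp(v)\le C/v$.

For fixed $v$, the bracket is $L^2$-continuous in $x$. For $D^\circ$ this is bounded convergence, and for $P^\circ$ it is the Itô isometry. Hence $x\mapsto\Phi_p(x;L)$ is continuous into $L^2$ and centred. When $\beta=2$ it is even in $L$.

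Since $\vartheta^n\to\vartheta$ uniformly, (3) gives
$$G_n(p)-\Sigma_n\Phi_p(\vartheta_{jh};L^{n,j})\to0\quad\text{in }L^1.$$
Lemma 7, applied to real and imaginary parts, gives stable convergence of the finite-dimensional distributions, jointly over schemes. Together with tightness, this proves (b).

### Step 5. Proof of (c)

Let $p=\beta/2<1$ and $\varepsilon=h^{1/\beta}$. By (15), (16) and (19),
$$S_n(p)=\kappa_p\int_0^1B_n(v)\,v^{-1-p}\,dv+O_P(1).$$
By (20), a change of variable and (13),
$$S_n(p)=\frac mk\Big(\sum_{t\le T}g(\Delta X_t)-\int_0^T\!\!\int g(\sigma_tx)\,\Lambda(dx)\,dt\Big)+O_P(1),$$
where
$$g(x)=\kappa_p\int_1^{1/\varepsilon}(1-e^{-v^2x^2})\frac{dv}{v^{1+p}}=|x|^p\big(\chi(|x|/\varepsilon)-\chi(|x|)\big),\qquad\chi(r)=\kappa_p\int_0^r(1-e^{-v^2})\frac{dv}{v^{1+p}} .$$

By (11) and monotonicity in $|x|$,
$$|g(x+y)-g(x)|\le\big||x+y|^p-|x|^p\big|\le|y|^p .$$
By (R), we may therefore replace $\Delta X_t$ by $\sigma_{t-}\Delta L_t$ at a cost $O_P(1)$.

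Moreover $|\chi(r)-1_{\{r>1\}}|\le C\min(r^{2-p},r^{-p})$ and $|x|^{2p}\Lambda(dx)=c_\beta\,dx/|x|$. So
$$\int\big|g(\sigma_tx)-|\sigma_tx|^p1_{\{\varepsilon<|x|\le1\}}\big|^2\,\Lambda(dx)\le C .$$
Consequently
$$S_n(p)=\frac mk\int_0^T\sigma_{t-}^p\,dM^n_t+O_P(1),$$
where $M^n$ is the compensated sum of the terms $|\Delta L|^p1_{\{\varepsilon<|\Delta L|\le1\}}$.

The Lévy martingale $M^n/\sqrt{\log(1/h)}$ has variance $2c_\beta t/\beta$ at time $t$, and its jumps tend to $0$ uniformly. Its finite-dimensional distributions therefore converge to those of a Brownian motion with that variance.

The jumps of $L$ larger than any fixed $\delta$ do not contribute to this limit. As in Lemma 7, the limit is thus independent of $\mathcal F$. Approximating $\sigma^p$ by adapted step processes, using the Itô isometry, proves (c). ∎

*Remark.* The limit on $\mathcal D_2$ is nondegenerate. Take $\beta<2$, $m=k=1$ and real $p\in\mathcal D_2$. By (14) and the stochastic Fubini theorem, $\zeta^L(p)$ is the compensated sum of the $|\Delta L_s|^p$. This is a stable variable of index $\beta/p\in(1,2)$, the one found in [4, 12]. It is unbounded below, whereas $|x_1L_1+x_2|^p-H_p(x)$ is bounded below. Hence $\Phi_p(x;L)$ is not a.s. zero.

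## 7. The remaining proofs

We use the identity
$$|x|^p=2c_p\int_0^\infty(1-\cos ux)\,u^{-1-p}\,du,\qquad0<p<2. \tag{23}$$

**Proof of Theorem 2.** The function $H_p$ is smooth and even in $x_2$. For $0<p<\beta$, (23) gives
$$\tfrac12\partial_2^2H_p(x_1,0)=c_p\bar w^2\int_0^\infty u^{1-p}e^{-mx_1^\beta u^\beta}du=\frac{c_p\bar w^2}\beta\,\Gamma\Big(\frac{2-p}\beta\Big)(m^{1/\beta}x_1)^{p-2}.$$
The equality of the outer expressions extends to $-1<\Re p<\beta$ by analyticity. Taylor's formula and $h^{-1/2}\lambda_n^2=h^{3/2-2/\beta}$ now prove (b).

Part (a) follows from (b) when $4/3<\beta<2$. In its other cases $S_n^0=S_n$.

For (c), take $m=k=1$. If $X=L$ and $p=-1/2$, the rescaled summands are i.i.d. with infinite variance. By the converse of the classical CLT, $S_n(p)$ is not tight.

Next let $\beta<2$ and $X=L+L'$, where $L'$ is an independent standard symmetric $(\beta/2)$-stable process. Then $R=L'$ satisfies (R) with any exponent greater than $\beta/2$. The rescaled increments are i.i.d. copies of $L_1+h^{1/\beta}L'_1$.

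For $0<p<\beta/4$, subadditivity gives $|L_1+h^{1/\beta}L'_1|^p\to|L_1|^p$ in $L^2$. By (23),
$$\frac{E|L_1+h^{1/\beta}L'_1|^p-\mu_p}{\sqrt h}=2c_p\int_0^\infty e^{-u^\beta}\,\frac{1-e^{-\sqrt h\,u^{\beta/2}}}{\sqrt h}\,\frac{du}{u^{1+p}}\to\frac{2c_p}\beta\,\Gamma\Big(\frac12-\frac p\beta\Big)>0 .$$
So $S_n(p)$ converges to a normal law with nonzero mean, and Theorem 1(b) fails. ∎

**Proof of Theorem 3.** By (8) and (9),
$$\Xi(u):=1-\cos uY_1-\sum_{s\le1}(1-\cos u\Delta Y_s)=-\Re\int_0^1(e_{s-}-1)(dN_s-\psi_s\,ds).$$
Choose $q\in(\beta\vee1,2)$ with $2\beta/q>p$.

Let $u\le1$. Since $\beta/2<\beta/q<1$, the inequality $|1-e^{iy}|\le2|y|^{\beta/q}$ gives $|\psi_s|\le Cu^{\beta/q}$. The compensator of $\sum|\Delta N|^q$ has density at most $Cu^\beta$. So the Burkholder–Davis–Gundy inequality gives, for bounded predictable $\xi$,
$$E\Big|\int_0^1\xi\,dN\Big|^q\le Cu^\beta\int_0^1E|\xi_s|^q\,ds .$$
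Applying this first to (5) and then to $\Xi$ yields $\|e_s-1\|_q\le Cu^{\beta/q}$ and $\|\Xi(u)\|_q\le Cu^{2\beta/q}$.

For $u\ge1$, (6) gives $\|\Xi(u)\|_1\le Cu^\beta$. These two bounds are integrable against $u^{-1-p}du$.

For fixed $u$, we have $\Xi=D-P+1-\varphi-u^\beta\int_0^1a_s\,ds$. Lemma 5, (3) and $\theta_0\to0$ give
$$h\sum_j\Xi^j(u)\to\int_0^T\big(1-e^{-\sigma_t^\beta u^\beta}-\sigma_t^\beta u^\beta\big)\,dt\quad\text{in }L^1 .$$
Integrate against $2c_pu^{-1-p}du$, using (23) and dominated convergence. Since $1<p/\beta<2$,
$$2c_p\int_0^\infty(1-e^{-u^\beta}-u^\beta)\,u^{-1-p}\,du=\mu_p<0 .$$
This proves the claim, except for the jumps in the last incomplete grid cell $I$.

For that cell, $\sum_I|\Delta L|^p=O_P(h^{p/\beta})$ by scaling, and
$$\sum_I|\Delta R|^p\le\Big(\sum_I|\Delta R|^\beta\Big)^{p/\beta}=O_P(h^{p/\beta}).$$
After normalization their contribution is $O_P(h)$. ∎

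**Proof of Corollary 4.** By Cauchy's formula, the convergence in Theorem 2(a) holds in $C^1$ on compact real subintervals of $\mathcal D_1$. Also $|J_n|=T/(kh)+O(1)$. By the delta method,
$$\ell_n(p)=h^{-1/2}\Big(\log\frac{\bar V_n^{(2)}(p)}{\bar V_n^{(1)}(p)}-\frac{p\log2}\beta\Big)\to\frac{2^{1-p/\beta}G^{(2)}(p)-G^{(1)}(p)}{\mu_p\int_0^T|\sigma_t|^pdt}$$
stably in $C^1$. Since $\ell_n(0)=0$, the functions $\ell_n(p)/p$ converge stably in the locally uniform topology, including at $p=0$. The result follows from
$$\frac1{\hat\beta_n(p)}=\frac1\beta+\frac{\sqrt h\,\ell_n(p)}{p\log2}.\qquad∎$$
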